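\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\rk}{rank}

\title[Antipodal paths with few colour changes]{On the number of antipodal paths with few colour changes in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2008, Norine conjectured that if the edges of the hypercube $Q_n$ are $2$-coloured so that antipodal edges differ, then some vertex is joined to its antipode by a monochromatic path. Wu and Yang recently proved this by a Borsuk--Ulam argument. We solve the corresponding extremal problem: for every $n\ge 2$, the least possible number of such vertices is exactly $2^{\lceil n/2\rceil}$. We also prove the conjecture of Feder and Subi, on antipodal paths with at most one colour change, for all colourings in which antipodal edges agree, again with at least $2^{\lceil n/2\rceil}$ starting vertices. Both results come from rank inequalities in characteristic two, and the proofs use no topology.
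\end{abstract}

\maketitle

\section{Introduction}

A path or cycle in an edge-coloured graph has a \emph{colour change} at a vertex if its two edges at that vertex have different colours. Gerencs\'er and Gy\'arf\'as~\cite{GG} noticed that one colour change is enough to obtain a Hamilton path in any $2$-edge-coloured complete graph. Allen, B\"ottcher, Clemens, Hamann, Skokan and Taraz~\cite{ABCHST} recently developed this into a Ramsey theory with colour changes. One of their motivations was the following problem on the hypercube $Q_n$, whose vertex set is $\{0,1\}^n$. The \emph{antipode} $\bar x$ of a vertex $x$ differs from $x$ in every coordinate, and the edge \emph{antipodal} to $xy$ is $\bar x\bar y$.

\begin{conjecture}[Feder, Subi~\cite{FS}]\label{conj:FS}
In every $2$-edge-colouring of $Q_n$, some vertex is joined to its antipode by a path with at most one colour change.
\end{conjecture}

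Feder and Subi proved this for colourings with no alternating $4$-cycle, and it has been verified by computer for $n\le 7$, see~\cite{KPSS}. Leader and Long~\cite{LL} conjectured that the path can even be taken to be a geodesic. For general colourings, a sequence of linear bounds on the number of colour changes~\cite{LL,Dvorak,KPSS} was followed by the bound $O(\sqrt n)$ of Hollom~\cite{Hollom}.

Conjecture~\ref{conj:FS} grew out of a question about colourings that respect the antipodal map. There are two kinds of these.

\begin{definition}[Antipodal and symmetric colourings]
A red-blue colouring of $E(Q_n)$ is \textup{antipodal} if antipodal edges always have different colours, and \textup{symmetric} if they always have the same colour.
\end{definition}

Norine~\cite{Norine} conjectured the following statement in 2008. After partial results (see~\cite{FS,KPSS,Dzavoronok} and the references there), it was proved by Wu and Yang.

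\begin{theorem}[Theorem~1.1 in~\cite{WY}]\label{thm:WY}
For $n\ge 2$, every antipodal colouring of $Q_n$ contains a monochromatic path from some vertex to its antipode.
\end{theorem}

Their proof uses a Borsuk--Ulam obstruction for chain complexes, and a short proof by counting intersections has since been given by Djaljapayan~\cite{Djaljapayan}. These results guarantee one antipodal pair. We ask how many there must be.

\begin{definition}
For $n\ge 2$, let $m(n)$ be the minimum, over all antipodal colourings of $Q_n$, of the number of vertices $x$ that are joined to $\bar x$ by a monochromatic path.
\end{definition}

In this notation Theorem~\ref{thm:WY} says that $m(n)\ge 2$. Our main result is that $m(n)$ grows exponentially, and we determine it in every dimension.

\begin{theorem}\label{thm:main}
For every $n\ge 2$, we have $m(n)=2^{\lceil n/2\rceil}$.
\end{theorem}

In particular, the pairs sought by Norine's conjecture can form an exponentially small proportion of all antipodal pairs, but there are never fewer than $2^{\lceil n/2\rceil-1}$ of them.

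Our second result settles Conjecture~\ref{conj:FS} for symmetric colourings, in a stronger form. A \emph{red-blue path} is a red path followed by a blue path, where either part may have no edges. A \emph{blue-red path} is defined in the same way.

\begin{theorem}\label{thm:symmetric}
In every symmetric colouring of $Q_n$, there are at least $2^{\lceil n/2\rceil}$ vertices $x$ with both a red-blue path and a blue-red path from $x$ to $\bar x$.
\end{theorem}

Following~\cite{ABCHST}, call a cycle \emph{good} if it has at most two colour changes. The \emph{folded cube} is obtained from $Q_n$ by identifying every vertex with its antipode and every edge with its antipodal edge. Theorem~\ref{thm:symmetric} gives a Ramsey-type property of this graph.

\begin{corollary}\label{cor:folded}
For odd $n\ge 3$, every $2$-edge-colouring of the folded cube contains a good odd cycle.
\end{corollary}

The lower bounds above are instances of a theorem that applies to many other graphs. Call a graph \emph{even} if all its degrees have the same parity and any two distinct vertices have an even number of common neighbours. Every Cayley graph of $\mathbb Z_2^n$, and in particular $Q_n$, is even.

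\begin{theorem}\label{thm:general}
Let $G$ be an even graph with adjacency matrix $A$ and degrees of parity $\varepsilon\in\F_2$. Let $x\mapsto\bar x$ be an automorphism of order two with permutation matrix $J$, and set
\[
h(G,J):=|V(G)|-2\rk_{\F_2}\big(A+J+(1+\varepsilon)I\big).
\]
Then the following hold for every red-blue colouring of $E(G)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{gen:a} If the automorphism exchanges the two colours, then at least $h(G,J)$ vertices $x$ are joined to $\bar x$ by a red path.
\item\label{gen:b} If it preserves both colours, then at least $h(G,J)$ vertices $x$ have both a red-blue path and a blue-red path to $\bar x$.
\end{enumerate}
\end{theorem}

We stress that we do not prove Conjecture~\ref{conj:FS} for arbitrary colourings, and that our paths need not be geodesics.

Our proofs do not use Theorem~\ref{thm:WY}, but they share their starting point with~\cite{WY}. Each vertex is labelled by its red and its blue component, and only one label can change along an edge. The incidences between these components were studied earlier in~\cite{FS,Soltesz}. We show that in an even graph the two labels generate commuting algebras of matrices, and we use this to bound a rank. The commutation relation we start from is known in noncommutative geometry as the first-order condition~\cite{Connes}. The use of an adjacency matrix whose square is scalar is in the spirit of Huang's proof of the sensitivity conjecture~\cite{Huang}.

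\bigskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} sets up the linear algebra and computes $h(G,J)$ for the cube. Section~\ref{sec:construction} gives the colouring that shows $m(n)\le 2^{\lceil n/2\rceil}$. The two parts of Theorem~\ref{thm:general} are proved in Sections~\ref{sec:antipodal} and~\ref{sec:symmetric}, together with their consequences for the cube. We finish with some open problems.

\bigskip\noindent\textbf{Notation.}
A \emph{red component} is the vertex set of a component of the spanning subgraph formed by the red edges, and similarly for blue. For a vertex set $R$ we write $\bar R:=\{\bar x:x\in R\}$. If the red component of $x$ meets the blue component of $y$, then there is a red-blue path from $x$ to $y$: follow a red path until it first enters the blue component of $y$, and continue inside that component.

Throughout, $\F$ is the algebraic closure of $\F_2$, so signs play no role. Vector spaces are over $\F$ and have finite dimension. An \emph{algebra} on a space $M$ is a set of linear operators on $M$ that contains the identity $I$ and is closed under products and linear combinations. Two algebras \emph{commute} if every element of one commutes with every element of the other. For a set $\mathcal X$ of operators and a subspace $S$, we write $\mathcal XS$ for the span of all $Ys$ with $Y\in\mathcal X$ and $s\in S$.

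\section{Preliminaries}\label{sec:prelim}

We will pass to subspaces and quotients, so it is convenient to work in the following generality.

\begin{definition}[System]
A \textup{system} is a vector space $M$ with two commuting operators $\partial$ and $J$ such that $\partial^2=0$ and $J^2=I$. We set
\[
\delta:=\partial+I+J\qquad\text{and}\qquad h(M):=\dim M-2\rk\delta .
\]
For an operator $Y$ on $M$, we write $dY:=\partial Y+Y\partial$ and $\bar Y:=JYJ$.
\end{definition}

Since $\delta^2=0$, we have $h(M)=\dim\ker\delta-\dim\operatorname{im}\delta$, and so $0\le h(M)\le\dim M$. Clearly $h$ is additive over direct sums of systems. Expanding the definitions gives
\begin{equation}\label{eq:d}
d(YZ)=(dY)Z+Y(dZ),\qquad d(dY)=0,\qquad d\bar Y=\overline{dY}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $M$ be a system.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{basic:sub} If a subspace $M'$ is invariant under $\partial$ and $J$, then $h(M)\le h(M')+h(M/M')$.
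\item\label{basic:inv} If $dY+(Y+\bar Y)J$ is invertible for some operator $Y$, then $h(M)=0$.
\item\label{basic:swap} If $M=M'\oplus JM'$ and $M'$ is invariant under $\partial$, then $h(M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{basic:sub} holds because the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. For~\ref{basic:inv}, the given operator equals $U:=\delta Y+Y\delta$, which commutes with $\delta$. If $\delta v=0$, then $Uv=\delta Yv$, so $v=\delta U^{-1}Yv$. Hence $\ker\delta=\operatorname{im}\delta$. For~\ref{basic:swap}, let $Y$ be the projection onto $M'$ along $JM'$. Then $dY=0$ and $Y+\bar Y=I$, so~\ref{basic:inv} applies.
\end{proof}

In the setting of Theorem~\ref{thm:general} we have $A^2=\varepsilon I$ over $\F$, and $A$ commutes with $J$. Hence $M:=\F^{V(G)}$ is a system with $\partial:=A+\varepsilon I$. As ranks do not change under field extension, $h(M)=h(G,J)$.

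Given a red-blue colouring of $G$, let $p_R$ be the diagonal matrix that projects onto the coordinates in a red component $R$. Define $q_B$ in the same way for a blue component $B$. Let $\cP$ be the algebra generated by all $p_R$ and $dp_R$, and let $\cQ$ be the algebra generated by all $q_B$ and $dq_B$.

\begin{lemma}\label{lem:commute}
The algebras $\cP$ and $\cQ$ are closed under $d$, and they commute.
\end{lemma}

\begin{proof}
Closure under $d$ follows from~\eqref{eq:d}. The $(x,y)$ entry of $dp_R$ is nonzero only if $xy$ is an edge with exactly one end in $R$. Such an edge is blue, so $x$ and $y$ lie in the same blue component. It follows that
\[
(dp_R)\,q_B=q_B\,(dp_R)
\]
for all $R$ and $B$. Applying $d$ to this identity and using~\eqref{eq:d}, we obtain $(dp_R)(dq_B)=(dq_B)(dp_R)$. By symmetry $dq_B$ commutes with $p_R$, and the diagonal matrices $p_R$ and $q_B$ commute as well.
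\end{proof}

Next we compute $h$ for the cube. For odd $n$, the matrix $\delta$ is the adjacency matrix of $Q_n$ with its long diagonals added, and its rank is known from the work of Couvreur, Delfosse and Z\'emor~\cite{CDZ} on quantum codes. We include a short proof that covers all $n$.

\begin{lemma}\label{lem:rank}
For the antipodal map of $Q_n$, we have $h(Q_n,J)=2^{\lceil n/2\rceil}$.
\end{lemma}

\begin{proof}
Identify $\F^{V(Q_n)}$ with the ring $\Lambda_n:=\F[X_1,\dots,X_n]/(X_1^2+1,\dots,X_n^2+1)$, so that multiplication by $X_i$ flips coordinate $i$. Then $J$ is multiplication by $J_n:=X_1\cdots X_n$, and $\delta$ is multiplication by
\[
\delta_n:=\sum_{i=1}^n(1+X_i)+1+J_n .
\]
Write $h_n:=h(\Lambda_n)$. Since $\delta_0=0$ and $\delta_1=0$, we have $h_0=1$ and $h_1=2$. It remains to show that $h_{n+2}=2h_n$.

In $\Lambda_{n+2}$, set $u:=1+X_{n+1}X_{n+2}$ and $v:=X_{n+1}+J_n$. Then $u^2=v^2=0$ and
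\[
\delta_{n+2}=\delta_n+uv .
\]
As $X_{n+1}=v+J_n$ and $X_{n+2}=X_{n+1}(1+u)$, the elements $1,u,v,uv$ span $\Lambda_{n+2}$ over $\Lambda_n$. By comparing dimensions, they form a basis. On each of $\Lambda_nu$ and $\Lambda_nv$, the element $\delta_{n+2}$ acts as $\delta_n$, so each contributes $h_n$. On $\Lambda_n\oplus\Lambda_nuv$ it acts by $(a,b)\mapsto(\delta_na,\,a+\delta_nb)$. The kernel of this map is $\{(\delta_nb,b):b\in\Lambda_n\}$, which has exactly half the dimension, so this summand contributes $0$.
\end{proof}

Finally, we need some textbook facts about algebras, see for example~\cite{DK}. A \emph{decomposition} in an algebra $\mathcal A$ is a list $p_1,\dots,p_s\in\mathcal A$ with $p_i^2=p_i$, with $p_ip_j=0$ for $i\ne j$, and with $\sum_i p_i=I$. We \emph{refine} it by deleting zero members, or by replacing a member $p$ with nonzero idempotents $p',p''\in\mathcal A$ that satisfy $p=p'+p''$ and $p'p''=p''p'=0$. It is \emph{primitive} if neither step is possible. Every decomposition can be refined to a primitive one.

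\begin{theorem}\label{thm:algebra}
Let $\mathcal A$ be an algebra and let $N$ be its Jacobson radical.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{alg:rad} $N$ is a nilpotent two-sided ideal, and $\mathcal A/N$ is isomorphic to a direct product of full matrix algebras over $\F$.
\item\label{alg:inner} If $N=0$, then for every linear map $d\colon\mathcal A\to\mathcal A$ with $d(YZ)=(dY)Z+Y(dZ)$ there is $\xi\in\mathcal A$ such that $dY=\xi Y+Y\xi$ for all $Y\in\mathcal A$.
\item\label{alg:conj} Any two primitive decompositions $(p_i)$ and $(p_i')$ have the same length. After reordering, there is an invertible $U\in\mathcal A$ with $p_i'=Up_iU^{-1}$ for all $i$.
\end{enumerate}
\end{theorem}

\section{The Upper Bound Construction}\label{sec:construction}

The following colouring shows that $m(n)\le 2^{\lceil n/2\rceil}$, since a monochromatic path is both a red-blue path and a blue-red path.

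\begin{proposition}\label{prop:construction}
For every $n\ge2$, there is an antipodal colouring of $Q_n$ in which at most $2^{\lceil n/2\rceil}$ vertices $x$ have both a red-blue path and a blue-red path to $\bar x$.
\end{proposition}

\begin{proof}
Let $k:=\lfloor n/2\rfloor$, and call $\{1,2\},\dots,\{2k-1,2k\}$ the \emph{blocks}. Colour an edge whose direction lies in a block red if the other coordinate of that block is $0$, and blue if it is $1$. If $n$ is odd, colour an edge in direction $n$ red if its first coordinate is $0$, and blue otherwise. In each case the colour is read off from one coordinate that is constant along the edge, so the colouring is antipodal.

A red edge does not change the set of blocks on which a vertex equals $11$, and a blue edge does not change the set of blocks on which it equals $00$. Suppose that a red path leads from $x$ to $z$ and a blue path leads from $z$ to $\bar x$. If $x$ equals $11$ on some block, then so does $z$. But $\bar x$ equals $00$ on this block, and hence so does $z$, a contradiction. Likewise, if there is a blue-red path from $x$ to $\bar x$, then $x$ equals $00$ on no block. A vertex with both paths therefore equals $01$ or $10$ on every block, and there are $2^k\cdot2^{n-2k}=2^{\lceil n/2\rceil}$ such vertices.
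\end{proof}

\section{Proof of the Lower Bound for Antipodal Colourings}\label{sec:antipodal}

In this section we prove Theorem~\ref{thm:general}\ref{gen:a}. When the automorphism exchanges the colours, conjugation by $J$ exchanges $\cP$ and $\cQ$. By Lemma~\ref{lem:commute}, the algebra $\cP$ then has the following property.

\begin{definition}[Admissible algebra]
An algebra $\mathcal A$ on a system $M$ is \textup{admissible} if it is closed under $d$ and commutes with $\bar{\mathcal A}:=\{\bar Y:Y\in\mathcal A\}$. The \textup{weight} of a decomposition $p_1,\dots,p_s$ in $\mathcal A$ is $\sum_i\rk(p_i\bar p_i)$. We write $\nu(M,\mathcal A)$ for the minimum weight of a decomposition.
\end{definition}

Note that the products $p_i\bar p_j$ are idempotents which annihilate each other and sum to $I$. The weight is thus the total dimension of the diagonal cells in a square array of subspaces of $M$. The next lemma lets us exchange the decomposition given by the colouring for one that is better suited to $\partial$.

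\begin{lemma}\label{lem:primitive}
In an admissible algebra $\mathcal A$, every primitive decomposition has weight $\nu(M,\mathcal A)$.
\end{lemma}

\begin{proof}
If a member $p$ is refined into $p'$ and $p''$, then $p\bar p$ is a sum of four idempotents that annihilate each other, two of which are $p'\bar p'$ and $p''\bar p''$. So refining does not increase the weight, and some primitive decomposition has minimum weight. Now let $U\in\mathcal A$ be invertible. Since $\mathcal A$ and $\bar{\mathcal A}$ commute, replacing $p$ by $UpU^{-1}$ replaces $p\bar p$ by $(U\bar U)\,p\bar p\,(U\bar U)^{-1}$, which has the same rank. By Theorem~\ref{thm:algebra}\ref{alg:conj}, all primitive decompositions have the same weight.
\end{proof}

We can now prove the central inequality. The treatment of the radical in Case~3 is reminiscent of Block's analysis of differentiably simple rings~\cite{Block}, although we do not need his results.

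\begin{theorem}\label{thm:key}
If $\mathcal A$ is an admissible algebra on a system $M$, then $h(M)\le\nu(M,\mathcal A)$.
\end{theorem}

\begin{proof}
We use induction on $\dim M$, the case $M=0$ being trivial. Let $N$ be the Jacobson radical of $\mathcal A$. We distinguish three cases.

\smallskip
\textbf{Case 1:} Assume that some subspace $M'\notin\{0,M\}$ is invariant under $\partial$, $J$ and $\mathcal A$. Then $\mathcal A$ induces admissible algebras on the systems $M'$ and $M/M'$, and a decomposition of minimum weight in $\mathcal A$ induces decompositions in both. The rank of an idempotent on $M$ is the sum of its ranks on $M'$ and on $M/M'$. So the two induced weights add up to $\nu(M,\mathcal A)$, and we are done by induction and Lemma~\ref{lem:basic}\ref{basic:sub}.

\smallskip
\textbf{Case 2:} Assume that $N=0$. By Theorem~\ref{thm:algebra}\ref{alg:inner}, there is $\xi\in\mathcal A$ with $dY=\xi Y+Y\xi$ for all $Y\in\mathcal A$. Since $\bar\xi$ commutes with $\mathcal A$, so does
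\[
Z:=\partial+\xi+\bar\xi .
\]
As $\bar Z=Z$, this operator also commutes with $\bar{\mathcal A}$.

Because $\F$ is algebraically closed, we can identify $\mathcal A$ with a product of full matrix algebras in such a way that $\xi$ is upper triangular in each factor. The diagonal matrix units $e_1,\dots,e_s$, listed factor by factor, form a primitive decomposition with $e_k\xi e_i=0$ whenever $k>i$. Set $M_{ij}:=e_i\bar e_jM$, so that $M=\bigoplus_{i,j}M_{ij}$. We have
\[
\xi M_{ij}\subseteq\bigoplus_{k\le i}M_{kj},\qquad
\bar\xi M_{ij}\subseteq\bigoplus_{\ell\le j}M_{i\ell},\qquad
ZM_{ij}\subseteq M_{ij},\qquad JM_{ij}=M_{ji}.
\]
Hence each subspace $M^{(t)}:=\bigoplus_{i+j\le t}M_{ij}$ is invariant under $\partial=Z+\xi+\bar\xi$ and under $J$. Moreover, for $i+j=t$, the image of $M_{ij}$ in $M^{(t)}/M^{(t-1)}$ is invariant under $\partial$. This quotient is therefore a direct sum of systems $M_{ij}\oplus M_{ji}$ with $i<j$ and, if $t$ is even, the system $M_{t/2,t/2}$. The former have $h=0$ by Lemma~\ref{lem:basic}\ref{basic:swap}. By Lemma~\ref{lem:basic}\ref{basic:sub} and Lemma~\ref{lem:primitive}, we conclude that
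\[
h(M)\le\sum_{i=1}^s\dim M_{ii}=\nu(M,\mathcal A).
\]

\smallskip
\textbf{Case 3:} Assume that $N\ne0$ and that Case~1 does not apply. We first claim that $dN\not\subseteq N$. Suppose otherwise, and consider $M':=NM+\bar NM$, where $\bar N:=JNJ$. This subspace is invariant under $J$ and $\mathcal A$. It is also invariant under $\partial$, because $\partial Yv=(dY)v+Y\partial v$ for every operator $Y$. It is nonzero, since $N\ne 0$. If $M'=M$, then iterating and using that $N$ commutes with $\bar N$ gives $M=\sum_{a+b=t}N^a\bar N^bM$ for every $t$. For large $t$ this sum is $0$, as $N$ is nilpotent. Thus $M'\ne M$ and Case~1 applies, a contradiction.

Next we find a nonzero idempotent $e\in\mathcal A$ and an element $Y\in N$ with
\begin{equation}\label{eq:eY}
de=0,\qquad Y=eYe,\qquad dY=e .
\end{equation}
For $a,b\in\mathcal A$ and $Y_0\in N$, we have $d(aY_0b)\equiv a(dY_0)b$ modulo $N$. So the image of $dN$ in $\mathcal A/N$ is a two-sided ideal, and it is nonzero by the claim. By Theorem~\ref{thm:algebra}\ref{alg:rad} it contains a nonzero idempotent. In other words, there is $Y_0\in N$ such that $U:=dY_0$ satisfies $U\notin N$ and $U^2+U\in N$. Let $k$ be a power of two with $N^k=0$. Then $U^{2k}+U^k=(U^2+U)^k=0$, so $e:=U^k$ is an idempotent. It is nonzero because $e\equiv U$ modulo $N$. As $dU=0$, the elements $e$ and $Y:=eY_0U^{k-1}e$ satisfy~\eqref{eq:eY}.

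Set $f:=I+e$. The idempotents $e$ and $\bar e$ commute with each other and with $\partial$, so $M$ is the direct sum of the three systems
\[
M_2:=e\bar eM,\qquad M_1:=e\bar fM\oplus f\bar eM,\qquad M_0:=f\bar fM .
\]
We have $h(M_1)=0$ by Lemma~\ref{lem:basic}\ref{basic:swap}. The operator $Y$ maps $M_2$ into itself, and $dY$ is the identity on $M_2$. Further, $Y+\bar Y$ is a sum of two commuting nilpotent operators, and it commutes with $J$. Hence $(Y+\bar Y)J$ is nilpotent, and $dY+(Y+\bar Y)J$ is invertible on $M_2$. By Lemma~\ref{lem:basic}\ref{basic:inv}, $h(M_2)=0$. Thus $h(M)=h(M_0)$.

Since $df=0$, the operators in $f\mathcal Af$ induce an admissible algebra $\mathcal A_0$ on $M_0$. Refine $e,f$ to a primitive decomposition in $\mathcal A$, which has weight $\nu(M,\mathcal A)$ by Lemma~\ref{lem:primitive}. Its members that arise from $f$ induce a decomposition in $\mathcal A_0$ whose weight is no larger. Finally, $\dim M_0<\dim M$ because $e\ne0$. By induction,
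\[
h(M)=h(M_0)\le\nu(M_0,\mathcal A_0)\le\nu(M,\mathcal A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\ref{gen:a}]
The map $R\mapsto\bar R$ is a bijection from the red components to the blue components, and $\bar p_R=q_{\bar R}$. By~\eqref{eq:d} we get $\bar\cP=\cQ$, so $\cP$ is admissible by Lemma~\ref{lem:commute}. The projections $p_R$ form a decomposition in $\cP$, and $p_R\bar p_R$ is the projection onto the coordinates in $R\cap\bar R$. Theorem~\ref{thm:key} now gives
\[
h(G,J)\le\sum_R|R\cap\bar R| .
\]
The right-hand side counts the vertices $x$ that lie in the same red component as $\bar x$.
\end{proof}

Together with Lemma~\ref{lem:rank}, this shows that $m(n)\ge2^{\lceil n/2\rceil}$. Proposition~\ref{prop:construction} gives the matching upper bound, and Theorem~\ref{thm:main} follows.

\section{Proof of the Lower Bound for Symmetric Colourings}\label{sec:symmetric}

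We return to the system $M=\F^{V(G)}$ and the algebras $\cP$ and $\cQ$ of Section~\ref{sec:prelim}. The following lemma holds for every red-blue colouring of an even graph. It says that the red and blue components occurring in an irreducible piece of $M$ all meet each other.

\begin{lemma}\label{lem:biclique}
Let $S$ be a quotient of two subspaces of $M$ that are invariant under $\cP$, $\cQ$ and $\partial$. Suppose that $S$ has no such invariant subspace other than $0$ and $S$. If $p_RS\ne0$ and $q_BS\ne0$, then $R\cap B\ne\emptyset$.
\end{lemma}

\begin{proof}
The nonzero subspace $S':=\cP p_RS$ is invariant under $\cP$, and by Lemma~\ref{lem:commute} also under $\cQ$. For $Y\in\cP$ and $s\in S$, we have
\[
\partial Yp_Rs=(dY)p_Rs+Y(dp_R)s+Yp_R\partial s .
\]
Since $dp_R=d(p_R^2)=(dp_R)p_R+p_R(dp_R)$, all three terms lie in $S'$. So $S'$ is invariant under $\partial$, and hence $S'=S$. As $q_B$ commutes with $\cP$, we obtain $\cP p_Rq_BS=q_BS\ne0$. In particular $p_Rq_B$, which is the projection onto the coordinates in $R\cap B$, is not zero.
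\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\ref{gen:b}]
Now $\bar p_R=p_{\bar R}$ and $\bar q_B=q_{\bar B}$, so $\bar\cP=\cP$ and $\bar\cQ=\cQ$. Call a pair $(R,B)$ of a red and a blue component \emph{linked} if $R\cap\bar B\ne\emptyset$ and $\bar R\cap B\ne\emptyset$. Let $W$ be the union of the sets $R\cap B$ over all linked pairs. For $x\in R\cap B$, the components of $\bar x$ are $\bar R$ and $\bar B$. So every $x\in W$ has a red-blue path and a blue-red path to $\bar x$, and it suffices to show that $h(M)\le|W|$. Let
\[
\pi:=\sum_{(R,B)\text{ linked}}p_Rq_B ,
\]
which is an idempotent of rank $|W|$.

Choose a maximal chain $0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_t=M$ of subspaces that are invariant under $\cP$, $\cQ$, $\partial$ and $J$. By Lemma~\ref{lem:basic}\ref{basic:sub} and the additivity of the rank of an idempotent, it is enough to prove $h(S)\le\dim\pi S$ for each quotient $S=M_i/M_{i-1}$. Let $S_0$ be a minimal nonzero subspace of $S$ that is invariant under $\cP$, $\cQ$ and $\partial$. Then $JS_0$ is another such subspace, and $S=S_0+JS_0$ because the chain is maximal.

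\smallskip
\textbf{Case 1:} Assume that $S_0\ne S$. Then $S_0\ne JS_0$, and by minimality $S=S_0\oplus JS_0$. Hence $h(S)=0$ by Lemma~\ref{lem:basic}\ref{basic:swap}.

\smallskip
\textbf{Case 2:} Assume that $S_0=S$. Suppose that $p_Rq_BS\ne0$. Then $p_R$ and $q_B$ act nontrivially on $S$, and so do their conjugates $p_{\bar R}$ and $q_{\bar B}$ under $J$. By Lemma~\ref{lem:biclique}, the pair $(R,B)$ is linked. Since the sum of all $p_Rq_B$ is $I$, it follows that $\pi$ is the identity on $S$. Thus $h(S)\le\dim S=\dim\pi S$.
\end{proof}

Theorem~\ref{thm:symmetric} follows from Theorem~\ref{thm:general}\ref{gen:b} and Lemma~\ref{lem:rank}.

\begin{proof}[Proof of Corollary~\ref{cor:folded}]
Lift the colouring to a symmetric colouring of $Q_n$. By Theorem~\ref{thm:symmetric} there is a red-blue path from some $x$ to $\bar x$, and its length is odd because $n$ is odd. Its image in the folded cube consists of a red walk and a blue walk with the same two ends and with lengths of different parity. Choose such a pair of walks with minimum total length.

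We may assume that there is no monochromatic odd cycle, so every monochromatic closed walk has even length. Then the two ends are distinct, and by minimality both walks are paths. If the paths had a common inner vertex, then cutting both at this vertex would give two shorter pairs, one of which again has lengths of different parity. So the two paths form an odd cycle with two colour changes.
\end{proof}

\section{Concluding Remarks}

We have determined how many vertices must be joined to their antipodes by a monochromatic path in an antipodal colouring of $Q_n$. Together with Theorem~\ref{thm:symmetric}, this proves Conjecture~\ref{conj:FS}, with at least $2^{\lceil n/2\rceil}$ starting vertices, whenever the antipodal map permutes the two colour classes.

\subsection*{Arbitrary colourings.}
Lemmas~\ref{lem:commute} and~\ref{lem:biclique} make no assumption on the colouring. What is missing in general is that conjugation by $J$ need not permute $\cP$ and $\cQ$, so these algebras and $J$ may have no useful common invariant subspaces. A positive answer to the following question would prove Conjecture~\ref{conj:FS}, and by Proposition~\ref{prop:construction} it would be best possible.

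\begin{problem}
Does every red-blue colouring of $E(Q_n)$ have at least $2^{\lceil n/2\rceil}$ vertices $x$ with both a red-blue path and a blue-red path from $x$ to $\bar x$?
\end{problem}

\subsection*{Lengths of the paths.}
Our proofs see only the monochromatic components, and so they say nothing about distances inside them. Leader and Long~\cite{LL} showed that the geodesic versions of Conjecture~\ref{conj:FS} and Theorem~\ref{thm:WY} are equivalent. A natural first step towards both would be the following.

\begin{problem}
Is there a constant $C$ such that every antipodal colouring of $Q_n$ contains a monochromatic path of length at most $n^C$ from some vertex to its antipode?
\end{problem}

\end{document}
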